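\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[On the rationality criterion for moments]
{On the rationality criterion for moments of a rational function on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of Pakovich's criterion for the
rationality of the generating function of the moments
$\int_\gamma P^i(z)q(z)\,dz$, $i\geq 0$, where $P(z)$, $q(z)$ are rational
functions and $\gamma$ is a closed or non-closed curve. The proof uses no Cauchy
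type integrals and never continues the generating function analytically. It rests
on the observation that, on a star made of segments of different lengths, the
longest segment carrying a non-zero density dominates the high moments. We also
deduce Pakovich's vanishing theorem and his description of the functions orthogonal
to all powers of a rational function in generic position.
\end{abstract}

\maketitle

\section{Introduction}

Let $P(z)$, $q(z)$ be rational functions and let $\gamma\subset\C$ be a curve
avoiding their poles. This paper is concerned with the question of when the series
\begin{equation}\label{mom}
f(t)=\sum_{i=0}^\infty m_it^i,\qquad m_i=\int_\gamma P^i(z)q(z)\,dz,
\end{equation}
represents a rational function, and when it is zero.

The question comes from the center problem for the Abel equation, a relative of the
Center-Focus problem of Poincar\'e, where the equalities $m_i=0$ appear as
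infinitesimal center conditions (see \cite{bry}). For polynomials $P(z)$, $q(z)$
these equalities form the ``polynomial moment problem'', solved by Pakovich and
Muzychuk \cite{pm}. Another instance is the one-variable theorem of Duistermaat and
van der Kallen \cite{dk} on the constant terms of powers of a Laurent polynomial.

The general answer is due to Pakovich \cite[Theorem 3.2]{pak}, who extended his
criterion for polynomials \cite{pp}. From $P(z)$ and $\gamma$ alone he constructed
integers $f_{s,i}$ such that $f(t)$ is rational if and only if
\begin{equation}\label{crit}
\sum_{i=1}^n f_{s,i}\left(\frac{q}{P'}\right)\bigl(P_i^{-1}(t)\bigr)\equiv 0,
\qquad 1\leq s\leq k.
\end{equation}
Here $n=\deg P(z)$, the $P_i^{-1}(t)$ are the branches of the inverse function, and
the $f_{s,i}$ record how $\gamma$ runs through the preimage of a ``star'' joining
the critical values of $P(z)$ to a common center.

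The proofs of this criterion known to us follow \cite{pry}, \cite{pp} in treating
$t^{-1}f(1/t)$ as a Cauchy type integral. In \cite{pak} this integral is computed
explicitly, for closed and for non-closed curves separately. The contour is then
led around the poles of $q(z)$, and the logarithmic singularities produced by the
end points are examined case by case. A much shorter argument, the simplest we know
of, was given by Gavrilov and Pakovich \cite[Section 2]{gp}. It is written for
closed curves and rectilinear stars, the non-closed case being left to a remark.
They remove the poles of $q(z)$ by multiplying it by a polynomial in $P(z)$,
continue the integral analytically to the complement of the star, and recover the
left-hand sides of \eqref{crit} from its boundary values by the Sokhotski--Plemelj
formula.

We keep the construction of the system \eqref{crit} from \cite{pp}, \cite{pak} and
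the removal of poles from \cite{gp}, but dispense with the Cauchy type integral,
its continuation and its boundary values. Instead we look at a single high moment.
If the legs of the star are segments of different lengths, the tip of the longest
leg with a non-zero density outweighs everything else, so this moment is not zero.
A comparison of dimensions then shows that the shape of the legs does not matter.
Thus the gain over \cite{gp} lies in the tools rather than in the number of lines:
apart from Cauchy's theorem and the local form of a holomorphic map, the analysis
consists of one estimate of a real integral. That estimate is Laplace's method in
its crudest form. For real functions it is familiar; see for instance
\cite[Section 1]{mt}, where complex polynomials are then treated by analytic
continuation.

The paper is organized as follows. In the second section we define the system
\eqref{crit}. In the third section we prove the criterion (Theorem \ref{main}), in
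the full generality of \cite{pak}, and deduce the vanishing theorem. In the fourth
section we derive the results of \cite{pak} on functions in generic position.
Statements of \cite{pak} are numbered as in its arXiv version, and none of them is
used in the proofs.

\section{Definition of the functions $\phi_s(t)$}

Throughout, $n=\deg P(z)\geq 1$, $q(z)\not\equiv 0$, and $\gamma\subset\C$ is an
oriented piecewise smooth curve containing no poles of $P(z)$ or $q(z)$. We set
\[
X=\CP\setminus P^{-1}\{\infty\},\qquad \omega=q(z)\,dz,
\]
and regard $\omega$ as a meromorphic form on $\CP$. Notice that $X$ may contain the
point $z=\infty$.

Let $c_1,\dots,c_k$ be the finite critical values of the map $P:\CP\to\CP$,
together with $P(a)$ and $P(b)$ if $\gamma$ is a non-closed curve from $a$ to $b$,
listed without repetitions. Take any other point $c\in\C$ and any simple piecewise
smooth arcs $\gamma_s\subset \C$ from $c$ to $c_s$, $1\leq s\leq k$, which meet
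only at $c$. Their union $S$ is the \emph{star}, and the graph $\lambda_P=P^{-1}(S)$
is the \emph{constellation} (see \cite{lz}). The vertices of $\lambda_P$ are the
preimages of $c,c_1,\dots,c_k$. If $P_1^{-1}(t),\dots,P_n^{-1}(t)$ are the germs of
the inverse function at $c$, then the edges of $\lambda_P$ are the lifts $e_{s,i}$
of the arcs $\gamma_s$ starting at the points $P_i^{-1}(c)$.

\begin{lemma}\label{deform}
A path in $X$ which is closed or joins two vertices of $\lambda_P$ is homologous in
$X$ to an integer combination of the edges $e_{s,i}$.
\end{lemma}

\begin{proof}
The set $\C\setminus S$ is a punctured disk free of critical values. Hence every
component of its preimage is a punctured disk, and the puncture is a pole of $P(z)$.
Pushing the path away from the punctures, we move it into the graph $\lambda_P$,
where it is homotopic to a sequence of edges.
\end{proof}

In particular, $\gamma$ is homologous in $X$ to a chain
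\begin{equation}\label{chain}
\tilde\gamma=\sum_{s=1}^k\sum_{i=1}^n f_{s,i}\,e_{s,i},\qquad f_{s,i}\in\Z .
\end{equation}
We fix any such chain; it does not depend on $q(z)$. Define germs at $c$ by
\begin{equation}\label{phi}
r_i(t)=\left(\frac{q}{P'}\right)\bigl(P_i^{-1}(t)\bigr),\qquad
\phi_s(t)=\sum_{i=1}^n f_{s,i}\,r_i(t).
\end{equation}
The system \eqref{crit} is the system $\phi_s(t)\equiv0$, $1\leq s\leq k$.

\section{Conditions for $f(t)$ to be rational and to vanish}

\subsection{The case where $\omega$ is holomorphic on $X$}
In this subsection we assume that $\omega$ has no poles in $X$. Denote by $W$ the
finite-dimensional complex vector space spanned by the germs $r_1,\dots,r_n$.

Let $\kappa=(\kappa_1,\dots,\kappa_k)$ be piecewise smooth paths in $\C$ such that
$\kappa_s$ goes from $c$ to $c_s$ and meets $\{c_1,\dots,c_k\}$ only at its end.
Let $\kappa_{s,i}$ be the lift of $\kappa_s$ starting at $P_i^{-1}(c)$. Along this
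lift $\omega=r_i(t)\,dt$, where $t=P(z)$. At its end point $\omega$ is holomorphic
in the local coordinate $(t-c_s)^{1/d}$, where $d$ is the multiplicity of $P(z)$
there. Consequently every element of $W$ continues holomorphically along $\kappa_s$,
and near $c_s$ it is a convergent series in fractional powers of $t-c_s$ with
exponents greater than $-1$. In particular, it is absolutely integrable along
$\kappa_s$.

We may therefore define a linear map $T_\kappa$ from $W^k$ to the space of linear
functionals on $\C[t]$ by
\[
(T_\kappa\psi)(A)=\sum_{s=1}^k\int_{\kappa_s}A(t)\psi_s(t)\,dt,
\qquad \psi=(\psi_1,\dots,\psi_k)\in W^k .
\]
Since
\begin{equation}\label{change}
\int_{\kappa_s}A(t)r_i(t)\,dt=\int_{\kappa_{s,i}}A(P)\,\omega,
\end{equation}
the image of $T_\kappa$ is spanned by the integrals of $A(P)\omega$ over the lifts
$\kappa_{s,i}$. We write $T$ for the map corresponding to the legs
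$\gamma_1,\dots,\gamma_k$ of the star. By Cauchy's theorem, \eqref{chain} and
\eqref{change},
\begin{equation}\label{basic}
\int_\gamma A(P)\,\omega=(T\phi)(A),\qquad \phi=(\phi_1,\dots,\phi_k).
\end{equation}

Choose a point $p$ such that $|c-p|<|c_s-p|$ for all $s$, and no two of the points
$c_s$ are equidistant from $p$ or collinear with $p$. Any point near $c$ outside a
finite union of lines will do. The broken lines $[c,p]\cup[p,c_s]$ are then paths
of the kind considered above.

\begin{lemma}\label{long}
Let $\kappa_s=[c,p]\cup[p,c_s]$, $1\leq s\leq k$. If $\psi\in W^k$ is not zero, then
$(T_\kappa\psi)\bigl((t-p)^N\bigr)\neq0$ for all large $N$.
\end{lemma}

\begin{proof}
Among the indices $s$ with $\psi_s\not\equiv0$, take the one for which $|c_s-p|$ is
largest. After an affine change of $t$ we may assume that $p=0$ and $c_s=1$. As $t$
tends to $1$ along the segment, $\psi_s(t)\sim\alpha(1-t)^\beta$ with $\alpha\neq0$
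and $\beta$ real. Dividing $\psi$ by $\alpha$, we may assume that $\alpha=1$.

Fix $u<1$ so close to $1$ that $\re\psi_s>0$ on $[u,1)$ and that the disk
$|t|\leq u$ contains $c$ and all the other points $c_j$ with $\psi_j\not\equiv0$.
This disk contains the corresponding paths $\kappa_j$ and all of $\kappa_s$ except
$(u,1]$. Since $|t/u|^N\leq 1$ in the disk,
\[
\re\,(T_\kappa\psi)\bigl((t/u)^N\bigr)=\int_u^1 (t/u)^N\re\psi_s(t)\,dt+O(1),
\]
and the right-hand side tends to $+\infty$ with $N$.
\end{proof}

\begin{proposition}\label{hol}
If $\omega$ is holomorphic on $X$, then $f(t)\equiv0$ if and only if
$\phi_s(t)\equiv0$ for all $s$.
\end{proposition}

\begin{proof}
By \eqref{basic}, $f(t)\equiv 0$ means that $T\phi=0$, so it is enough to show that
$T$ is injective. For the broken lines $\kappa$ the map $T_\kappa$ is injective by
Lemma \ref{long}. Every lift $\kappa_{s,i}$ joins two vertices of $\lambda_P$. By
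Lemma \ref{deform} and Cauchy's theorem, the integral over it is a combination of
the integrals over the edges of $\lambda_P$. Hence $\im T_\kappa\subseteq\im T$,
and
\[
\dim\im T\geq\dim\im T_\kappa=\dim W^k.\qedhere
\]
\end{proof}

\subsection{The general case}
We now drop the assumption on $\omega$, using the multiplier of \cite{gp}.

\begin{theorem}[{\cite[Theorem 3.2]{pak}}]\label{main}
For any rational functions $P(z)$, $q(z)$, any curve $\gamma$ and any star $S$ as
in Section 2, the function $f(t)$ is rational if and only if $\phi_s(t)\equiv0$ for
all $s$, $1\leq s\leq k$.
\end{theorem}

\begin{proof}
For a polynomial $R(t)$ and $i\geq0$, the coefficient of $t^{-i-1}$ in
$R(t)\,t^{-1}f(1/t)$ is the $i$th moment of the function $R(P)q$. Thus $f(t)$ is
rational if and only if
\begin{equation}\label{rec}
\int_\gamma P^iR(P)\,\omega=0,\qquad i\geq0,
\end{equation}
for some $R(t)\not\equiv0$. Since \eqref{rec} passes to multiples of $R(t)$, we may
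consider only those $R(t)$ for which $R(P)\omega$ is holomorphic on $X$. For this it
suffices that $R(t)$ vanish to high order at $P(x)$ for every pole $x\in X$ of
$\omega$. Replacing $q$ by $R(P)q$ multiplies each $\phi_s(t)$ by $R(t)$. So, by
Proposition \ref{hol}, for such $R(t)$ condition \eqref{rec} is equivalent to
$R(t)\phi_s(t)\equiv0$ for all $s$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{pak}}]\label{van}
Suppose that $P(\infty)=\infty$ and $q^{-1}\{\infty\}\subseteq P^{-1}\{\infty\}$.
If $f(t)$ is rational, then $f(t)\equiv0$. In particular, if $m_i=0$ for all large
$i$, then $m_i=0$ for all $i\geq 0$.
\end{theorem}

\begin{proof}
Here $\omega$ is holomorphic on $X$, so the conditions of Theorem \ref{main} and of
Proposition \ref{hol} are the same.
\end{proof}

For example, let $L(z)$ be a Laurent polynomial with poles at both $0$ and $\infty$,
and take $P=L$, $q=1/z$, $\gamma=S^1$. Since $m_0\neq0$, infinitely many powers of
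$L(z)$ have a non-zero constant term. This is the one-variable theorem of \cite{dk}.

\medskip
\noindent{\bf Remark.} For every $p$ outside a finite union of lines we may take
$c=p$ and let $S$ consist of the segments $[p,c_s]$. Then $T=T_\kappa$, and no
comparison of dimensions is needed. Moreover, Lemma \ref{long} gives more than was
asked: if $\omega$ is holomorphic on $X$ and $f(t)\not\equiv0$, then for such $p$
the integral $\int_\gamma(P-p)^N\omega$ is non-zero for \emph{all} large $N$. The
example $P=z$, $q=1$, $\gamma=[-1,1]$, $p=0$ shows that some $p$ must be excluded.

\section{Case of generic position}

The deductions in this section are essentially those of \cite[Section 4]{pak}; we
include them for completeness. The poles of $P(z)$ are said to \emph{lie on one
side} of $\gamma$ if $\gamma$ is closed and homologous to zero in $X$. The monodromy
group $G_P$ of $P(z)$ acts on $\Q^n$ by permuting the coordinates. It preserves the
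line $E$ spanned by $(1,\dots,1)$ and the hyperplane $E^\perp$ of vectors with zero
sum. Consider the condition
\begin{equation}\label{irr}
\text{every $G_P$-invariant subspace of $\Q^n$ is one of $0$, $E$, $E^\perp$, $\Q^n$.}
\end{equation}
It holds if $G_P$ is doubly transitive, because $E^\perp$ is then an irreducible
non-trivial representation (see \cite[Section 29]{wi}). In particular, it holds for
a generic $P(z)$, whose monodromy group is the full symmetric group.

\begin{theorem}[{\cite[Theorem 4.2]{pak}}]\label{gen}
Assume \eqref{irr}. Then $f(t)$ is rational if and only if either the poles of
$P(z)$ lie on one side of $\gamma$, or $P(\gamma)$ is closed and
$q(z)=\tilde q(P(z))P'(z)$ for a rational function $\tilde q$.
\end{theorem}

\begin{proof}
If the poles lie on one side of $\gamma$, we may take $\tilde\gamma=0$, and $f(t)$
is rational by Theorem \ref{main}. Suppose that they do not, so that some $f_{s,i}$
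is not zero.

Set $\sigma_s=\sum_if_{s,i}$. The boundary of the chain
$P(\tilde\gamma)=\sum_s\sigma_s\gamma_s$ is that of $P(\gamma)$. Hence every
$\sigma_s$ is $0$ or $\pm1$, and all of them vanish exactly when $P(\gamma)$ is
closed. If $q=\tilde q(P)P'$, then $\phi_s=\sigma_s\tilde q$. So for such $q(z)$
the function $f(t)$ is rational exactly when $P(\gamma)$ is closed.

It remains to show that the rationality of $f(t)$ forces $q(z)$ to have this form.
This is clear for $n=1$, so let $n\geq2$. The space $V$ of vectors $v\in\Q^n$ with
$\sum_iv_ir_i\equiv0$ is $G_P$-invariant by analytic continuation, and $V\neq\Q^n$
since $q(z)\not\equiv0$. By Theorem \ref{main} it contains a non-zero integer vector
$(f_{s,1},\dots,f_{s,n})$, which is not in $E$ because $|\sigma_s|\leq1$. Therefore
$V=E^\perp$, that is, $r_1=\dots=r_n$. The common value
$\tilde q=\frac1n\sum_ir_i$ is symmetric in the branches $P_i^{-1}(t)$, hence
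rational, and $q/P'=\tilde q(P)$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem 4.5]{pak}}]
Assume \eqref{irr}, and suppose that the poles of $P(z)$ do not lie on one side of
$\gamma$. Then $m_i=0$ for all $i\geq0$ if and only if $P(\gamma)$ is closed and
$q(z)=\tilde q(P(z))P'(z)$, where $\tilde q$ is a rational function such that
$P(\gamma)$ has winding number zero about each of its finite poles.
\end{corollary}

\begin{proof}
By Theorem \ref{gen} we may assume that $P(\gamma)$ is closed and
$q=\tilde q(P)P'$. No pole of $\tilde q$ lies on $P(\gamma)$, since it would give a
pole of $q(z)$ on $\gamma$. We have $m_i=\int_{P(\gamma)}t^i\tilde q(t)\,dt$, so the
condition is sufficient by Cauchy's theorem. Conversely, given a finite pole $x$ of
$\tilde q$, choose a polynomial $A(t)$ such that the only finite pole of $A\tilde q$
is a simple pole at $x$. If all $m_i$ vanish, then
$\int_{P(\gamma)}A\tilde q\,dt=0$, and the winding number about $x$ is zero.
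\end{proof}

\begin{thebibliography}{99}

\bibitem{bry} M. Briskin, N. Roytvarf, Y. Yomdin,
\emph{Center conditions at infinity for Abel differential equations},
Ann. of Math. (2) 172 (2010), 437--483.

\bibitem{dk} J. J. Duistermaat, W. van der Kallen,
\emph{Constant terms in powers of a Laurent polynomial},
Indag. Math. (N.S.) 9 (1998), 221--231.

\bibitem{gp} L. Gavrilov, F. Pakovich,
\emph{Moments on Riemann surfaces and hyperelliptic Abelian integrals},
Comment. Math. Helv. 89 (2014), 125--155; arXiv:1107.3029.

\bibitem{lz} S. Lando, A. Zvonkin,
\emph{Graphs on surfaces and their applications}, Springer, Berlin, 2004.

\bibitem{mt} M. M\"uger, L. Tuset,
\emph{On the moments of a polynomial in one variable},
Indag. Math. (N.S.) 31 (2020), no.~1; arXiv:1910.12148.

\bibitem{pp} F. Pakovich,
\emph{On polynomials orthogonal to all powers of a given polynomial on a segment},
Bull. Sci. Math. 129 (2005), 749--774.

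\bibitem{pak} F. Pakovich,
\emph{On rational functions orthogonal to all powers of a given rational function
on a curve}, Mosc. Math. J. 13 (2013), 693--731; arXiv:0910.2105.

\bibitem{pm} F. Pakovich, M. Muzychuk,
\emph{Solution of the polynomial moment problem},
Proc. Lond. Math. Soc. (3) 99 (2009), 633--657.

\bibitem{pry} F. Pakovich, N. Roytvarf, Y. Yomdin,
\emph{Cauchy type integrals of algebraic functions},
Israel J. Math. 144 (2004), 221--291.

\bibitem{wi} H. Wielandt,
\emph{Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
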